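\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\db}[1]{(\!({#1})\!)}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{A short proof of complete reducibility for the fixed point subalgebra of a lattice vertex algebra by an automorphism of order $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a non-degenerate even lattice of any signature, and let $V_L^+$ be the subalgebra of the lattice vertex algebra $V_L$ fixed by the lift $\theta$ of $-1$. Tanabe proved that all weak $V_L^+$-modules are completely reducible, using a classification of the irreducible ones and computer algebra. We give a short proof that uses neither. The symmetry of a four-point function shows that any weak $V_L^+$-module embeds in the sum of an untwisted and a $\theta$-twisted weak $V_L$-module.
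\end{abstract}

\section{Introduction}

Let $V$ be a vertex algebra whose modules are completely reducible, and let $G$ be a finite group of automorphisms of $V$. Since \cite{DVVV} it has been expected that the fixed point subalgebra $V^G$ has the same property, and that its modules are found inside the twisted $V$-modules. A basic example is the vertex algebra $V_L$ of a non-degenerate even lattice $L$, with the involution $\theta$ that lifts the isometry $-1$. Its fixed point subalgebra is written $V_L^+$.

If $L$ is positive definite, the complete reducibility of weak $V_L^+$-modules follows from \cite{Abe,ABD,DJL}. It is now also a case of general theorems on regular vertex operator algebras. These are due to Miyamoto and Carnahan--Miyamoto for solvable groups \cite{Mi,CM}, and to McRae, Riesen and Sun--Yang for arbitrary finite groups \cite{McRae,Riesen,SY}. They do not apply to other lattices, for which the weights of $V_L^+$ are unbounded below. For those lattices Yamskulna \cite{Yam} treated the $\N$-graded modules, and Tanabe \cite[Theorem 1.1]{Tanabe2} obtained the full result.

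\begin{theorem}\label{theorem:main}
If $L$ is a non-degenerate even lattice of finite rank, then all weak $V_L^+$-modules are completely reducible.
\end{theorem}

Tanabe first classifies the irreducible weak $V_L^+$-modules \cite{Tanabe1} and then shows that the extension groups between them vanish. Both steps rest on relations in $V_L^+$ that are found and manipulated by computer. We know of no other proof for general $L$.

The purpose of this paper is to prove Theorem \ref{theorem:main} by hand, for all signatures at once. We use no earlier result about $V_L^+$ or the Heisenberg orbifold $M(1)^+$, and no Zhu algebras or tensor categories. The theorem is deduced from the following statement, in which neither a lattice nor a conformal grading appears.

\begin{theorem}\label{theorem:embedding}
Let $V$ be a vertex algebra, $\theta$ an automorphism with $\theta^2=1$, and $V^{\pm}$ its $\pm1$-eigenspaces. Suppose that some $h\in V^-$ satisfies $h_1h=\vac$ and $h_nh=0$ for $n\geq2$. Then every weak $V^+$-module is a direct sum $M^0\oplus M^1$, where $M^0$ is a $V^+$-submodule of a weak $V$-module and $M^1$ is a $V^+$-submodule of a weak $\theta$-twisted $V$-module.
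\end{theorem}

Together with Lemma \ref{lemma:lattice}, this also recovers the fact that each irreducible weak $V_L^+$-module lies in an irreducible untwisted or twisted weak $V_L$-module, which is the substance of \cite[Theorem 1.1]{Tanabe1}.

The idea is as follows. On a weak $V^+$-module, the product $a(z_1)b(z_2)$ of two fields from $V^-$ is defined only as an expansion along $z_1=z_2$. We have to show that it comes from a Laurent series in $z_1^{1/2}$ and $z_2^{1/2}$. To do so, we adjoin two copies of $h$ and split the four fields into pairs in all three ways. Comparing the three splittings first gives a uniform bound on the poles at the origin (Lemma \ref{lemma:bound}). It then shows that the exponents $r_1,\ldots,r_4$ of the four variables have integral sums $r_i+r_j$, so that $2r_1\in\Z$ (Lemma \ref{lemma:series}). The resulting series are the correlation functions of the required $V$-modules.

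The closest argument we know is Riesen's proof that $C_2$-cofiniteness passes to $V^G$ \cite[Sections 3 and 4]{Riesen}. It uses two devices that we also use: differential equations for moving a subset of the variables together, and auxiliary pairs of fields whose leading product is the vacuum. There the equations hold in a quotient of $V$, and their orders are fixed by the weights. On a weak module no such bound is given, and Lemma \ref{lemma:bound}, which supplies one, is our main new step. Permutations of four-point functions are also used by Gu and Sun \cite{GS}. Under tensor-categorical hypotheses, McRae \cite{McRae} showed that $V^G$-modules induce to sums of twisted modules. The construction of a module from its correlation functions is an old idea, used for instance by Zhu \cite{Zhu}.

Section \ref{section:preliminary} collects standard facts on twisted modules and on products of vertex operators. Section \ref{section:proof} proves Theorems \ref{theorem:embedding} and \ref{theorem:main}.

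\section{Preliminary}\label{section:preliminary}

We work over $\C$ and refer to \cite{FLM,LL} for the basic theory. Let $(V,Y,\vac)$ be a vertex algebra with translation operator $Da=a_{-2}\vac$, and let $\theta$ be an automorphism with $\theta^2=1$. Elements of $V^+$ are called \emph{even} and those of $V^-$ \emph{odd}, with $|a|=0$ and $|a|=1$ respectively. The word \emph{homogeneous} refers only to this parity. Let $N(a,b)=N(b,a)$ be the least even integer $N\geq0$ such that $a_nb=0$ for all $n\geq N$.

For a vector space $U$, let $U\db{z_1^{1/2},\ldots,z_n^{1/2}}$ be the space of $U$-valued series whose exponents lie in $\frac12\Z$ and are bounded below. Such a series has finitely many terms of each total degree, and the exponentials $e^{r_1x_1+\cdots+r_nx_n}$ are linearly independent. The series is therefore determined by the result of the substitution $z_i=ze^{x_i}$, which means $z_i^r=z^re^{rx_i}$. Equivalently, it is determined by its Taylor expansion along the diagonal $z_1=\cdots=z_n$.

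\begin{definition}
Let $\epsilon\in\{0,1\}$. A \emph{weak $\theta^\epsilon$-twisted $V$-module} is a vector space $W$ with a linear map $Y_W(\ ,z):V\otimes W\to W\db{z^{1/2}}$ such that $Y_W(\vac,z)=\id$ and, for homogeneous $a,b\in V$ and $v\in W$, we have $Y_W(a,z)v\in z^{\epsilon|a|/2}W\db{z}$ and
\begin{align*}
&y^{-1}\delta\Big(\frac{z-w}{y}\Big)Y_W(a,z)Y_W(b,w)v-y^{-1}\delta\Big(\frac{w-z}{-y}\Big)Y_W(b,w)Y_W(a,z)v\\
&\qquad=z^{-1}\delta\Big(\frac{w+y}{z}\Big)\Big(\frac{w+y}{z}\Big)^{\epsilon|a|/2}Y_W(Y(a,y)b,w)v.
\end{align*}
For $\epsilon=0$ this is a weak $V$-module.
\end{definition}

With $N=N(a,b)$, this Jacobi identity is equivalent to the two identities
\begin{align}
(z-w)^NY_W(a,z)Y_W(b,w)v&=(z-w)^NY_W(b,w)Y_W(a,z)v,\label{eq:locality}\\
\big((z-w)^NY_W(a,z)Y_W(b,w)v\big)\big|_{z=w+y}&=y^NY_W(Y(a,y)b,w)v.\label{eq:assoc}
\end{align}
Indeed, multiply the Jacobi identity by $y^N$. Its residue in $y$ is \eqref{eq:locality}. Given \eqref{eq:locality}, the series $C(z,w)$ there lies in $W\db{z^{1/2},w^{1/2}}$, and the left side of the multiplied identity equals
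\[
z^{-1}\delta\Big(\frac{w+y}{z}\Big)C(z,w)=z^{-1}\delta\Big(\frac{w+y}{z}\Big)\Big(\frac{w+y}{z}\Big)^{\epsilon|a|/2}C(w+y,w).
\]

The next lemma is the usual argument of Clifford theory.

\begin{lemma}\label{lemma:clifford}
An irreducible weak $\theta^\epsilon$-twisted $V$-module $W$ is completely reducible as a weak $V^+$-module.
\end{lemma}

\begin{proof}
For a subspace $U\subset W$, let $V^\pm\cdot U$ be the span of the coefficients of $Y_W(a,z)v$ with $a\in V^\pm$ and $v\in U$. For signs $\sigma,\tau$ we have $V^\sigma\cdot(V^\tau\cdot U)\subset V^{\sigma\tau}\cdot U$. To see this, read \eqref{eq:assoc} modulo $V^{\sigma\tau}\cdot U$, and use that $C(z,w)$ is determined by $C(w+y,w)$ and that $z-w$ is invertible in $\C\db{z}\db{w}$.

Let $U$ be a non-zero proper $V^+$-submodule and put $U'=V^-\cdot U$. Then $U'$ is a $V^+$-submodule, and $U+U'$ and $U\cap U'$ are $V$-submodules. Hence $W=U\oplus U'$, and every $V^+$-submodule has a complement.
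\end{proof}

Let $L$ be a non-degenerate even lattice and $\fh=\C\otimes_\Z L$. The vertex algebra $V_L$ is generated by the elements $\gamma(-1)\vac$ for $\gamma\in\fh$ and $e^\alpha$ for $\alpha\in L$. The involution $\theta$ negates $\gamma(-1)\vac$ and sends $e^\alpha$ to $\pm e^{-\alpha}$. The lowest term of $Y(e^\alpha,y)e^\beta$ is $\pm y^{\langle\alpha,\beta\rangle}e^{\alpha+\beta}$.

\begin{lemma}\label{lemma:lattice}
For $\epsilon=0,1$, every weak $\theta^\epsilon$-twisted $V_L$-module is completely reducible.
\end{lemma}

\begin{proof}
For $\epsilon=0$ this is \cite[Theorem 3.16]{DLM}. The case $\epsilon=1$ goes back to Dong \cite{Dong}; see also \cite{BK}. We give the argument to make clear that no grading is needed.

Let $W\neq0$ be a weak $\theta$-twisted module. Write $Y_W(\gamma(-1)\vac,z)=\sum_{r\in1/2+\Z}\gamma(r)z^{-r-1}$ and $Y_\alpha(z)=Y_W(e^\alpha,z)$. The Jacobi identity and $De^\alpha=\alpha(-1)e^\alpha$ give (cf.\ \cite[Section 4.2]{BK})
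\begin{gather*}
[\gamma(r),\gamma'(s)]=r\langle\gamma,\gamma'\rangle\delta_{r+s,0},\qquad[\gamma(r),Y_\alpha(z)]=\langle\gamma,\alpha\rangle z^rY_\alpha(z),\\
\partial_zY_\alpha(z)=\sum_{r<0}z^{-r-1}\alpha(r)Y_\alpha(z)+\sum_{r>0}z^{-r-1}Y_\alpha(z)\alpha(r)-\frac{\langle\alpha,\alpha\rangle}{2z}Y_\alpha(z).
\end{gather*}
Hence $X_\alpha(z)=z^{\langle\alpha,\alpha\rangle/2}\exp\big(\sum_{r<0}\alpha(r)z^{-r}/r\big)Y_\alpha(z)$ commutes with the positive modes $\gamma(r)$, $r>0$, and
\begin{equation}\label{eq:X}
\partial_zX_\alpha(z)=\sum_{r>0}z^{-r-1}X_\alpha(z)\alpha(r).
\end{equation}

Let $\Omega$ be the common kernel of the positive modes. We first show that $\Omega\neq0$. For $v\neq0$ let $o_\alpha(v)$ be the lowest exponent in $X_\alpha(z)v$. By \eqref{eq:assoc}, the series \eqref{eq:locality} for $e^\alpha,e^{-\alpha}$ has a non-zero term of total degree $N(e^\alpha,e^{-\alpha})-\langle\alpha,\alpha\rangle$. Therefore
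\[
o_\alpha(v)+o_{-\alpha}(v)\leq N(e^\alpha,e^{-\alpha}).
\]
Applying a positive mode to $v$ lowers no $o_\alpha$. If $r>0$ is the largest index with $\alpha(r)v\neq0$, then $o_\alpha(\alpha(r)v)>o_\alpha(v)$ by \eqref{eq:X}. So a non-zero vector that maximizes the sum of $o_\alpha+o_{-\alpha}$ over a basis of $L$ lies in $\Omega$.

By \eqref{eq:X}, $X_\alpha(z)$ restricts to a constant operator $X_\alpha$ on $\Omega$. Thus the Heisenberg submodule $W_0$ generated by $\Omega$ is a $V_L$-submodule. By \cite[Lemma 9.13]{Kac}, $W_0$ consists of all vectors killed by every sufficiently long product of positive modes, and $W_0\cong M(1)(\theta)\otimes\Omega$, where $M(1)(\theta)$ is the twisted Fock space. A vector sent into $W_0$ by all positive modes thus lies in $W_0$. The preceding paragraph, applied to $W/W_0$, now gives $W=W_0$. So the submodules of $W$ correspond to the subspaces of $\Omega$ stable under all $X_\alpha$.

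For $v\in\Omega$, the component of $Y_\alpha(z)Y_\beta(w)v$ in $\Omega$ is
\[
z^{-\langle\alpha,\alpha\rangle/2}w^{-\langle\beta,\beta\rangle/2}\Big(\frac{z^{1/2}-w^{1/2}}{z^{1/2}+w^{1/2}}\Big)^{\langle\alpha,\beta\rangle}X_\alpha X_\beta v.
\]
The lowest term of \eqref{eq:assoc} gives $X_\alpha X_\beta=\pm4^{\langle\alpha,\beta\rangle}X_{\alpha+\beta}$. Also $X_0=\id$, and $X_{-\alpha}=\pm X_\alpha$ because applying $\theta$ amounts to $z^{1/2}\mapsto-z^{1/2}$. Hence the operators $\pm2^{\langle\alpha,\alpha\rangle}X_\alpha$ form a finite group, and Maschke's theorem finishes the proof.
\end{proof}

We return to a general $V$. For a list $\ba=(a^1,\ldots,a^n)$ of homogeneous elements, put
\[
\Delta_\ba(t)=\prod_{i<j}(t_i-t_j)^{N(a^i,a^j)},\qquad A_\ba(t)=\Delta_\ba(t)\,Y(a^1,t_1)\cdots Y(a^n,t_n)\vac.
\]
By locality, $A_\ba(t)$ lies in $V[[t_1,\ldots,t_n]]$ and is invariant under simultaneous permutations of the entries and the variables. Moreover $e^{yD}A_\ba(t)=A_\ba(t+y)$, where $y$ is added to each $t_i$. We call $\ba$ \emph{even} if $\sum|a^i|$ is even; then $A_\ba$ has coefficients in $V^+$. Lists are concatenated by juxtaposition.

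The fraction $A_\ba/\Delta_\ba$ is multilinear in $\ba$ and is unchanged when an entry $\vac$ is deleted. Since $A_{ab}(s+y,s)=y^{N(a,b)}Y(Y(a,y)b,s)\vac$, it has the Laurent expansion
\begin{equation}\label{eq:ope}
\frac{A_{\bc ab}}{\Delta_{\bc ab}}(t,s+y,s)=\sum_{k\in\Z}y^{-k-1}\frac{A_{\bc,a_kb}}{\Delta_{\bc,a_kb}}(t,s).
\end{equation}
For two lists put $P_{\ba,\bb}(t;s)=\prod_{i,j}(t_i-s_j)^{N(a^i,b^j)}$. Then
\begin{equation}\label{eq:cluster}
P_{\ba,\bb}(t+y;s)\,Y(A_\ba(t),y)A_\bb(s)=A_{\ba\bb}(t+y,s)
\end{equation}
in $V\db{y}[[t,s]]$. To check this up to a given degree in $t$, multiply by a large power of the invertible element $\prod_j(y-s_j)$. Then move $Y(A_\ba(t),y)$ to the right by locality, and use $Y(A_\ba(t),y)\vac=A_\ba(t+y)$.

Let $M$ be a weak $V^+$-module. For an even list $\ba$ define
\[
\Phi_\ba(z;x)=\sum_{m\in\Z}\Phi_{\ba,m}(x)z^m=Y_M\big(A_\ba(ze^{x_1}-z,\ldots,ze^{x_n}-z),z\big).
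\]
This series is symmetric in the same sense as $A_\ba$, and $\Phi_\ba(z;x)u\in M\db{z}[[x_1,\ldots,x_n]]$ for $u\in M$. We write $\partial_i=\partial/\partial x_i$.

\begin{lemma}\label{lemma:product}
Let $\ba,\bb$ be even lists and $u\in M$.
\begin{enumerate}
\item $(\partial_1+\cdots+\partial_n)\Phi_{\ba,m}=m\Phi_{\ba,m}$.
\item With $P=P_{\ba,\bb}(ze^x;we^{x'})$, we have
\[
\Psi:=P\,\Phi_\ba(z;x)\Phi_\bb(w;x')u=P\,\Phi_\bb(w;x')\Phi_\ba(z;x)u.
\]
This series lies in $M\db{z,w}[[x,x']]$, and $\Psi|_{w=z}=\Phi_{\ba\bb}(z;x,x')u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $DA_\ba=\sum_i\partial A_\ba/\partial t_i$ and $Y_M(Da,z)=\partial_zY_M(a,z)$.

For (2), multiply the Jacobi identity for $A_\ba(t)$ and $A_\bb(s)$ by $P_{\ba,\bb}(t+y;s)$. By \eqref{eq:cluster}, the right side has no negative powers of $y$. Taking $\Res_y$ shows that
\[
C=P_{\ba,\bb}(z+t;w+s)\,Y_M(A_\ba(t),z)Y_M(A_\bb(s),w)u
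\]
is unchanged when the two operators are interchanged. So $C\in M\db{z,w}[[t,s]]$, and the left side is $z^{-1}\delta(\frac{w+y}{z})C$. Taking $\Res_z$ and putting $y=0$ gives $C|_{z=w}=Y_M(A_{\ba\bb}(t,s),w)u$. Now substitute $t_i=ze^{x_i}-z$ and $s_j=we^{x_j'}-w$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

Let $V\neq0$, $\theta$ and $h$ be as in Theorem \ref{theorem:embedding}, and let $M$ be a weak $V^+$-module. We have $N(h,h)=2$ and $A_{hh}(t,t)=\vac$, so $\Phi_{hh}(w;x,x)=\id$.

For four odd elements $\ba=(a^1,\ldots,a^4)$ and $u\in M$, let $\Psi=\sum\Psi_{m,m'}z^mw^{m'}$ be the series of Lemma \ref{lemma:product} for the pairs $(a^1,a^2)$ and $(a^3,a^4)$. By that lemma,
\begin{equation}\label{eq:sum}
\begin{gathered}
\Phi_{\ba,n}u=\sum_{m+m'=n}\Psi_{m,m'},\\
(\partial_1+\partial_2)\Psi_{m,m'}=m\Psi_{m,m'},\qquad(\partial_3+\partial_4)\Psi_{m,m'}=m'\Psi_{m,m'}.
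\end{gathered}
\end{equation}
For $\ba=(a,b,h,h)$ we also have
\begin{equation}\label{eq:recover}
\Psi|_{x_3=x_4=0}=(ze^{x_1}-w)^{2N(a,h)}(ze^{x_2}-w)^{2N(b,h)}\,\Phi_{ab}(z;x_1,x_2)u.
\end{equation}
We put $K_{ab}=2N(a,h)+2N(b,h)$. The \emph{order} of a non-zero power series is the least total degree of its terms.

\begin{lemma}\label{lemma:bound}
Let $u\in M$ and let $S\subset V^-$ be finite. There is $B\in\N$ such that $\Phi_{ab,m}u=0$ for all $a,b\in S$ and $m<-B$.
\end{lemma}

\begin{proof}
We may assume $h\in S$. By Lemma \ref{lemma:product}(1), $\Phi_{ab,m}u$ is $e^{m(x_1+x_2)/2}$ times a power series in $x_1-x_2$. For $k\in\N$, let $\nu(k)$ be the least non-negative integer such that $(x_1-x_2)^{k+1}$ divides $\Phi_{ab,m}u$ for all $a,b\in S$ and $m<-\nu(k)$. It exists because $\Phi_{ab}u\in M\db{z}[[x_1,x_2]]$. We must show that $\nu$ is bounded.

We claim that if $\ba\in S^4$ and $\Phi_{\ba,n}u$ is non-zero of order $d$, then there are $k,l\in\N$ with
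\begin{equation}\label{eq:claim}
k+l\leq\frac{2d}{3}\qquad\text{and}\qquad\frac d3\leq n+\nu(k)+\nu(l).
\end{equation}
Put
\begin{gather*}
y_1=x_1+x_2-x_3-x_4,\qquad y_2=x_1-x_2+x_3-x_4,\\
y_3=x_1-x_2-x_3+x_4.
\end{gather*}
By Lemma \ref{lemma:product}(1), $f=e^{-n(x_1+\cdots+x_4)/4}\Phi_{\ba,n}u$ is a power series in $y_1,y_2,y_3$, of order $d$. In one of its terms of degree $d$, some $y_i$ has exponent $j\geq d/3$. Permuting the four entries permutes the $y_i$ transitively up to sign, so we may assume $i=1$. The forms $y_2,y_3$ span the same space as $x_1-x_2$, $x_3-x_4$. Hence, when we write
\[
f=\sum_{k,l}f_{kl}(y_1)(x_1-x_2)^k(x_3-x_4)^l,
\]
some $f_{kl}$ with $k+l=d-j$ has order exactly $j$.

The factor $P$ in Lemma \ref{lemma:product}(2) has no negative powers of $z$ or $w$. So the two expressions for $\Psi$ show that $(x_3-x_4)^{l+1}$ divides $\Psi_{m,m'}$ if $m'<-\nu(l)$, and that $(x_1-x_2)^{k+1}$ divides it if $m<-\nu(k)$. By \eqref{eq:sum} it follows that
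\[
f_{kl}(y_1)=\sum_{m=-\nu(k)}^{n+\nu(l)}c_m\,e^{(2m-n)y_1/4}\qquad\text{with }c_m\in M.
\]
By the Vandermonde determinant, a non-zero combination of $p$ distinct exponentials has order at most $p-1$. Thus $j\leq n+\nu(k)+\nu(l)$, which proves \eqref{eq:claim}.

Let $K=\max_{a,b\in S}K_{ab}$ and $\mu(k)=\nu(k)+K$. We show that for each $q\in\N$ there are $k,l\in\N$ with
\begin{equation}\label{eq:recursion}
k+l\leq\frac23(q+K)\qquad\text{and}\qquad\mu(q)\leq\mu(k)+\mu(l)-\frac{k+l}{2}.
\end{equation}
If $\nu(q)=0$, take $k=l=0$. Otherwise some $\Phi_{ab,-\nu(q)}u$ with $a,b\in S$ is non-zero of order at most $q$. Put $n=K_{ab}-\nu(q)$. By \eqref{eq:recover} with $w=z$, the series $\Phi_{abhh,n}u$ is non-zero of order $d\leq q+K$. Now \eqref{eq:claim} gives \eqref{eq:recursion}.

Since $2<3^{2/3}$, there is $q_0$ such that all $q>q_0$ satisfy
\[
\frac23(q+K)<q\qquad\text{and}\qquad2\Big(\frac{q+K}{3}+1\Big)^{2/3}\leq(q+1)^{2/3}.
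\]
Choose $C>0$ with $\mu(q)\leq C(q+1)^{2/3}$ for $q\leq q_0$. By \eqref{eq:recursion}, concavity and induction, this inequality holds for all $q$. So $\mu(k)-k/2$ is bounded above, and \eqref{eq:recursion} then shows that $\mu$ is bounded.
\end{proof}

\begin{lemma}\label{lemma:series}
For each even list $\ba=(a^1,\ldots,a^n)$ and $u\in M$ there is a unique series $F_\ba(z_1,\ldots,z_n)u\in M\db{z_1^{1/2},\ldots,z_n^{1/2}}$ with
\[
\Phi_\ba(z;x)u=F_\ba(ze^{x_1},\ldots,ze^{x_n})u.
\]
For even lists $\ba$ and $\bb$, with variables $z_i$ and $w_j$,
\begin{equation}\label{eq:factor}
F_{\ba\bb}u=P_{\ba,\bb}\,F_\ba F_\bb u=P_{\ba,\bb}\,F_\bb F_\ba u.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness was noted in Section \ref{section:preliminary}. It implies that $F_\ba$ is linear in $u$ and has the symmetry of $A_\ba$. The empty list gives the identity, and $F_a(z)=Y_M(a,z)$ for even $a$.

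Let $a,b$ be odd. Take $B$ from Lemma \ref{lemma:bound} for $S=\{a,b,h\}$, and let $\ba=(a,b,h,h)$. Then $\Psi_{m,m'}=0$ unless $m,m'\geq-B$. By \eqref{eq:sum}, $\Phi_{\ba,n}u$ is annihilated by
\[
\prod_{m=-B}^{n+B}(\partial_i+\partial_j-m)
\]
for $(i,j)=(1,2)$. The same argument for a permuted list gives this for all $i\neq j$. The operators $\partial_i+\partial_j$ commute, and their span contains every $\partial_i$. Therefore $\Phi_{\ba,n}u$ is a finite sum of terms $c\,e^{r_1x_1+\cdots+r_4x_4}$ with $c\in M$, in which every $r_i+r_j$ ($i\neq j$) is an integer $\geq-B$.

For $n=m+K_{ab}$, the terms with $r_3+r_4=K_{ab}$ add up to $\Psi_{m,K_{ab}}$. By \eqref{eq:recover}, this becomes $\Phi_{ab,m}u$ at $x_3=x_4=0$. In these terms $r_1+r_2=m$, and for $i=1,2$,
\[
2r_i=(r_i+r_3)+(r_i+r_4)-K_{ab}
\]
is an integer $\geq-2B-K_{ab}$. This bound does not depend on $m$, so $F_{ab}u$ exists.

Finally, suppose that $F_\ba$ and $F_\bb$ exist on all of $M$. Each of the last two expressions in \eqref{eq:factor} has finitely many terms of any given total degrees in the $z_i$ and in the $w_j$. Under $z_i=ze^{x_i}$, $w_j=we^{x_j'}$ both become the series $\Psi$ of Lemma \ref{lemma:product}, so they are equal. The exponents of the $w_j$ are bounded below in the first, and those of the $z_i$ in the second. By Lemma \ref{lemma:product}(2), their common value is the required $F_{\ba\bb}u$. Every even list can be divided into even elements and pairs of odd elements, so induction completes the proof.
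\end{proof}

Consider a term of $F_\ba u$. Apply \eqref{eq:factor}, splitting off one even entry or two odd entries. This shows that the exponent belonging to an even entry is an integer, and that the exponents belonging to two odd entries have integral sum. So all odd entries have their exponents in the same coset $\epsilon/2+\Z$. For odd $a,b$ write $F_{ab}=F_{ab}^0+F_{ab}^1$ according to this coset, and set
\[
M^\epsilon=\{u\in M\mid F_{ab}^{1-\epsilon}u=0\text{ for all }a,b\in V^-\}.
\]

\begin{lemma}\label{lemma:split}
$M=M^0\oplus M^1$ as weak $V^+$-modules.
\end{lemma}

\begin{proof}
The polynomial $P_{\ba,\bb}$ can be cancelled from an equation $P_{\ba,\bb}F_\ba^\epsilon F_\bb u=0$, since it has an inverse expanded in non-negative powers of the $w_j$. Thus \eqref{eq:factor} for $(a,b)$ and an even element $c$ shows that $M^\epsilon$ is stable under $Y_M(c,w)$. Similarly, \eqref{eq:factor} for $(a,b)$ and $(h,h)$ gives $F_{ab}^{1-\epsilon}F_{hh}^\epsilon u=0$, because mixed cosets do not occur in $F_{abhh}u$. So the coefficients of $F_{hh}^\epsilon u$ lie in $M^\epsilon$. The identity $u=F_{hh}(w,w)u$ now gives both $M=M^0+M^1$ and $M^0\cap M^1=0$.
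\end{proof}

\begin{lemma}\label{lemma:induce}
If $M=M^\epsilon$, then $M$ is a $V^+$-submodule of a weak $\theta^\epsilon$-twisted $V$-module.
\end{lemma}

\begin{proof}
The series $F_\ba u$ is determined by
\[
F_\ba(z+t_1,\ldots,z+t_n)u=Y_M(A_\ba(t),z)u.
\]
Hence the $F_\ba u$ satisfy every linear identity among the $A_\ba$ that is formed by differentiating, equating variables, and multiplying by polynomials in differences of variables. Clearing denominators, we see that $F_\ba u/\Delta_\ba$ is multilinear in $\ba$, is unchanged when an entry $\vac$ is deleted, and satisfies \eqref{eq:ope} in each power of $y$. Since $M=M^\epsilon$, \eqref{eq:factor} shows that the exponents of $z_i$ in $F_\ba u$ lie in $\epsilon|a^i|/2+\Z$.

Let $\cT$ be the tensor algebra on symbols $a[r]$, linear in $a\in V^\pm$, with $r\in\epsilon|a|/2+\Z$. Put $a(z)=\sum_ra[r]z^{-r-1}$. The space $\Hom(\cT,M)$ is a left $\cT$-module by $(\xi f)(\eta)=f(\eta\xi)$. For $u\in M$ define $\hat u\in\Hom(\cT,M)$ by
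\begin{equation}\label{eq:hat}
\hat u\big(a^1(z_1)\cdots a^n(z_n)\big)=
\begin{cases}
\Delta_\ba(z)^{-1}F_\ba(z)u&\text{if $\ba$ is even},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Here a negative power of $z_i-z_j$ with $i<j$ is expanded in non-negative powers of $z_j$. Let $W$ be the $\cT$-submodule generated by all $\hat u$, and let $Y_W(a,z)$ be the action of $a(z)$. Then $Y_W(\vac,z)=\id$. The map $u\mapsto\hat u$ is injective, since $\hat u(1)=u$. By \eqref{eq:factor}, it carries $Y_M(a,z)u$ to $Y_W(a,z)\hat u$ for even $a$. It remains to check \eqref{eq:locality}, lower truncation and \eqref{eq:assoc}.

For monomials $\xi,\eta\in\cT$ and $v=\xi\hat u$, the series
\begin{equation}\label{eq:matrix}
(z-w)^{N(a,b)}\big(Y_W(a,z)Y_W(b,w)v\big)(\eta)
\end{equation}
is a coefficient, with respect to the other variables, of $(z-w)^{N(a,b)}$ times \eqref{eq:hat} for a list $\bc\,a\,b\,\bc'$. The factor $(z-w)^{-N(a,b)}$ cancels. The remaining factors of $\Delta^{-1}$ are expanded in the same way for both orders of $a$ and $b$. So the symmetry of $F$ gives \eqref{eq:locality}.

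Next we show that $Y_W(a,z)\hat u$ is lower truncated. This is clear for even $a$. Let $a$ be odd, with variable $z$, and let $\bc a$ be an even list. By \eqref{eq:factor},
\[
F_{\bc hha}u=P_{\bc h,ha}\,F_{\bc h}F_{ha}u,
\]
so the exponents of $z$ in this series have a lower bound that depends only on $a$ and $u$. Set the variables of both copies of $h$ equal to $w$. By \eqref{eq:factor} for $\bc a$ and $hh$, the result is $F_{\bc a}u$ times a monic polynomial in $w$. Hence the same bound holds for $F_{\bc a}u$, and so for \eqref{eq:hat} with last entry $a$, whatever $\bc$ is.

Truncation passes from the $\hat u$ to all of $W$. Indeed, if all fields are lower truncated on $v$, then the series \eqref{eq:locality} lies in $W\db{z^{1/2},w^{1/2}}$. Dividing by $(z-w)^N$ gives $Y_W(a,z)Y_W(b,w)v\in W\db{z^{1/2}}\db{w^{1/2}}$.

Finally, substitute $z=w+y$ in \eqref{eq:matrix}. This commutes with the expansion of the remaining factors of $\Delta^{-1}$. Thus \eqref{eq:ope} for $F_\ba u/\Delta_\ba$, together with symmetry, gives \eqref{eq:assoc}.
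\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:embedding}]
Apply Lemma \ref{lemma:induce} to the two summands in Lemma \ref{lemma:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
If $L=0$, then $V_L^+=\C\vac$ and there is nothing to prove. Otherwise choose $\gamma\in\fh$ with $\langle\gamma,\gamma\rangle=1$. Then $h=\gamma(-1)\vac$ satisfies the hypothesis of Theorem \ref{theorem:embedding}. So any weak $V_L^+$-module $M$ embeds in $W^0\oplus W^1$, where $W^\epsilon$ is a weak $\theta^\epsilon$-twisted $V_L$-module. By Lemmas \ref{lemma:lattice} and \ref{lemma:clifford}, $W^0\oplus W^1$ is a completely reducible weak $V_L^+$-module. Hence so is its submodule $M$.
\end{proof}

\end{document}
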